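\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fn}{\mathfrak{n}}

\title{Connected Lie Monoids are Graded Bundles over Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the structure of \emph{connected Lie monoids} and of their smooth actions. Every such monoid receives a smooth homomorphism from $(\R,\cdot)$ sending $0$ into its minimal ideal. As a consequence it is a \emph{double graded bundle over a Lie group}, its units are dense, and it is real analytic. If it has a zero, then it is $\R^l$ with a polynomial multiplication. Every smooth action of a connected Lie monoid makes the manifold acted upon a graded bundle, and for monoids with zero we characterise the infinitesimal actions that integrate. This answers, for all connected monoids, a question of J\'o\'zwikowski and Rotkiewicz, and solves their integrability problem for monoids of jets.
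\end{abstract}

{\small\tableofcontents}

\section{Introduction and background}

\subsection{Motivation and summary of results}

The name `Lie monoid' is often given to certain subsemigroups of Lie groups (see \cite{HHL}). We use it literally: a \emph{Lie monoid} is a manifold without boundary, equipped with a smooth associative multiplication and an identity element.

The simplest connected Lie monoid that is not a group, $(\R,\cdot)$, underlies the theory of graded bundles. Grabowski and Rotkiewicz \cite{GR09,GR12} proved that each of its smooth actions comes from a bundle with weighted coordinates and polynomial transition functions. Such actions are called \emph{homogeneity structures}. The polarisation of Bruce, Grabowski and Rotkiewicz \cite{BGR} then identifies them with symmetric multiple vector bundles. All this algebraic structure is forced by smoothness at $t=0$, and one wants to know how special $(\R,\cdot)$ is in this respect.

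J\'o\'zwikowski and Rotkiewicz \cite[(Q1)]{JR} asked which geometric structures correspond to smooth actions of other monoids. They regarded the question as hopeless for an arbitrary monoid, and treated three examples that visibly contain $(\R,\cdot)$: the complex numbers, the $2\times2$ matrices, and the monoid $\cG_2$ of $2$-jets of maps $(\R,0)\to(\R,0)$. Even for $\cG_2$, they could decide which infinitesimal actions integrate only for right actions of degree at most $3$ and left actions of degree $1$.

In this paper we answer the question for all connected Lie monoids. The reason an answer exists is that \emph{every connected Lie monoid carries its own homogeneity structure}, which accounts for all the non-invertibility present. We assume no compactness, analyticity or algebraicity.

Heuristically, the argument runs as follows. One finds an idempotent on the boundary of the group of units, and then a unit whose powers converge to a minimal idempotent. Left multiplication by this unit is a contraction in the transverse directions. It commutes with all right multiplications, and this forces them to be polynomial in those directions. The first step is the delicate one. The usual sources of idempotents are compactness and Noetherianity, and we have neither. We use instead a descent on the dimension of stabilisers.

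The models for our structure theorem are the theory of linear algebraic monoids of Putcha and Renner \cite{Putcha,Renner} and Brion's description of an algebraic monoid near an idempotent \cite{Brion}. There, idempotents and density of the units are supplied by algebraic geometry. For monoids on manifolds, Mostert and Shields \cite{MS} studied the group of units and its boundary in the topological setting, Holmes \cite{Holmes} studied differentiable semigroups near a given idempotent, and Grad \cite{Grad} studied Lie monoids and categories through their Lie algebroids and the ranks of translations. We know of no earlier global structure theorem in the smooth category. Section~\ref{ss:finite} is a version of Sternberg's normal form for contractions \cite{Sternberg}, proved here in the form we need.

Our main results are the following, where $S$ is a connected Lie monoid.
\begin{itemize}\itemsep=0pt
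\item If $S$ has a zero, then it is $\R^l$ with a polynomial multiplication, and smooth homomorphisms between such monoids are polynomial (Theorem~\ref{thm:zero}).
\item In general, $S$ is a double graded bundle over a connected Lie group. Its group of units is dense and has finitely many components (Theorem~\ref{thm:structure}). Moreover, $S$ is real analytic (Theorem~\ref{thm:analytic}).
\item Every smooth action of $S$ defines a graded bundle. The monoid $S$ and its actions are determined by the group of units together with one polynomial monoid with zero (Theorem~\ref{thm:actions} and Corollary~\ref{cor:actions}).
\item For monoids with zero we give a necessary and sufficient condition for an infinitesimal action to integrate (Theorem~\ref{thm:lie}). For the jet monoids $\cG_k$ it is explicit, in all degrees and on both sides (Corollary~\ref{cor:jets}).
\item Actions of reductive monoids with zero are globally linearisable (Theorem~\ref{thm:split}).
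\end{itemize}

\begin{Remark}
The hypotheses are needed. Without connectedness, every countable monoid is a Lie monoid. Without an identity, any smooth function $c$ with $c(0,\cdot)=c(\cdot,0)=0$ defines a semigroup with zero by $(x,u)(y,v)=(0,c(x,y))$.

Finite differentiability is not enough either. For irrational $\beta>r\geq1$, the rule
\[
(a,x)(b,y)=\big(ab,\ |b|^\beta x+|a|^\beta y\big)
\]
defines a $C^r$ monoid with zero on $\R^2$. At the zero, left multiplication by $(a,x)$ has eigenvalues $a$ and $|a|^\beta$. These cannot be positive integer powers of one number $t\in(0,1)$. By Theorem~\ref{thm:zero}, this monoid is not $C^1$-isomorphic to a Lie monoid.

We do not classify the polynomial monoids themselves. That is a problem of algebraic geometry (see, e.g., \cite{ABZ}).
\end{Remark}

\noindent\textbf{Arrangement.} The rest of this section fixes the background. Section~\ref{s:idem} constructs idempotents and contractions. Section~\ref{s:zero} treats monoids with zero, and Section~\ref{s:structure} the general case. Actions are described in Section~\ref{s:actions}.

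\subsection{Graded bundles}

Manifolds are $C^\infty$, Hausdorff, second countable and without boundary. Homomorphisms and actions respect identity elements. Manifolds on which a monoid acts are assumed connected.

\begin{Theorem}[\cite{GR12}]\label{thm:GR}
Let $h$ be a smooth action of $(\R,\cdot)$ on $F$. Then $h_0\colon F\to M=h_0(F)$ is a fibre bundle with local trivialisations $U\times\R^l$ in which
\[
h_t(x,y_1,\dots,y_l)=(x,t^{w_1}y_1,\dots,t^{w_l}y_l)
\]
for integers $w_i\geq1$. A smooth function satisfying $f\circ h_t=t^wf$ for $t>0$ is polynomial in the $y_i$. For two commuting actions, there are local coordinates homogeneous for both.
\end{Theorem}

The resulting structures are called a \emph{graded bundle} and a \emph{double graded bundle}. A function $f$ as above has \emph{weight} $w$. The \emph{graded coordinates} are the $y_i$ together with coordinates on $U$, which have weight $0$. The largest $w_i$ is the \emph{degree}, and $\frac{d}{dt}\big|_{t=1}h_t$ is the \emph{weight vector field}. A graded bundle over a point is a \emph{graded space}.

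\subsection{Lie monoids}

Throughout, $S$ is a connected Lie monoid, and $L_s$, $R_s$ are left and right multiplication by $s$. We write $G$ for the group of units and $G^0$ for its identity component. By the implicit function theorem, elements near $1$ have left and right inverses depending smoothly on them. So $G$ is open in $S$ and is a Lie group. A \emph{zero} is an element $0$ with $0s=s0=0$ for all $s$.

We shall use the following standard fact \cite[1.13]{KMS}. If $p$ is a smooth self-map of a connected manifold and $p\circ p=p$, then its image is a closed connected submanifold. As a map onto this image, $p$ is a submersion at every point of the image. In particular, for an idempotent $e\in S$, the sets $eS$, $Se$ and $eSe$ are closed connected submanifolds, and $eSe$ is a Lie monoid with identity $e$.

\begin{Example}\label{ex:jets}
The monoid $\cG_k$ consists of the polynomials $a_1t+\dots+a_kt^k$ under composition modulo $t^{k+1}$. It has a zero, and it acts on the right on the higher tangent bundle $\mathsf T^kM$ by reparametrisation.
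\end{Example}

\begin{Example}\label{ex:heis}
On $\R^3\times\R/\mathbb Z$ put
\[
(a,t,b,c)(a',t',b',c')=(a'+at',\ tt',\ b+tb',\ c+c'+ab').
\]
This is a connected Lie monoid with identity $(0,1,0,0)$ and without zero.
\end{Example}

\section{Idempotents and contractions}\label{s:idem}

\subsection{Existence of idempotents}

\begin{Proposition}\label{prop:idem}
If $S$ is not a group, then the closure $\overline{G^0}$ contains an idempotent different from~$1$.
\end{Proposition}

\begin{proof}
Let $S$ act diagonally on the right on its Cartesian powers $S^m$, $m\geq0$. For $x\in S^m$, let $K_x$ be the identity component of the stabiliser of $x$ in $G$. It is closed in $G$, but need not be closed in $S$. For $m=0$ it is $G^0$, which is a proper open subset of the connected manifold $S$ and so is not closed.

Choose $m$ and $x$ such that $K=K_x$ is not closed in $S$ and $d=\dim K$ is as small as possible. The closure $Y$ of $K$ is a submonoid, $xY=\{x\}$, and $Y\setminus K$ consists of non-units. Choose $s\in Y\setminus K$ for which the dimension $r$ of the orbit $sK$ is smallest. If $r=0$, then $sK=\{s\}$. Hence $sY=\{s\}$ and $s^2=s$, as required.

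Suppose that $r>0$. Put $x'=(x,s)$ and $K'=K_{x'}$, so that $\dim K'=d-r$. Let
\[
\omega\colon S\to S^{m+1},\qquad \omega(t)=x't,\qquad q=\dim S-(d-r).
\]
We have $\omega(s)=(x,s^2)$. Since $s^2\in Y\setminus K$, the orbit $s^2K$ has dimension at least $r$. Thus the stabiliser of $\omega(s)$ has dimension at most $d-r$, and its $G$-orbit has dimension at least $q$. We can therefore find a smooth map $\pi$, from a neighbourhood of $\omega(s)$ to $\R^q$, such that
\begin{equation}\label{eq:subm}
a\longmapsto\pi(\omega(sa))=\pi(\omega(s)a)
\end{equation}
is a submersion at $a=1$. In particular, $\pi\circ\omega$ is a submersion at $s$.

Choose a neighbourhood $O$ of $s$ on which $\pi\circ\omega$ is a submersion with connected fibres. These fibres have dimension $d-r$. Since \eqref{eq:subm} is a submersion, every fibre passing sufficiently near $s$ contains a point $sa$ with $a\in G$, and this point is not a unit. As $s\in\overline K$, one of these fibres, say $\Sigma$, also contains a unit $b$.

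The map $\omega$ is constant on the submanifold $K'b$. So $K'b\cap O$ lies in $\Sigma$ and, having the same dimension, is open in $\Sigma$. If $K'$ were closed in $S$, then $K'b\cap O$ would also be closed in $\Sigma$, and $\Sigma$ would consist of units. Hence $K'$ is not closed in $S$. This contradicts the minimality of $d$.
\end{proof}

\subsection{A contracting unit}

\begin{Lemma}\label{lem:open}
If $e\in\overline{G^0}$ is idempotent, then the maps $G^0\to eS$, $a\mapsto ea$, and $G^0\to Se$, $a\mapsto ae$, are submersions.
\end{Lemma}

\begin{proof}
The map $L_e\colon S\to eS$ is a submersion at $e$, hence at some nearby point of $G^0$. It commutes with right multiplication by $G^0$, so it is a submersion on all of $G^0$. The other case is symmetric.
\end{proof}

\begin{Proposition}\label{prop:contr}
There is $g\in G^0$ whose powers $g^j$ converge, as $j\to\infty$, to an idempotent $e$ such that $eSe$ is a group.
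\end{Proposition}

\begin{proof}
Among the idempotents in $\overline{G^0}$, choose $f$ with $\dim fSf$ minimal. By Lemma~\ref{lem:open}, a neighbourhood of $f$ in $fSf$ lies in $fG^0\subset\overline{G^0}$. So the closed submonoid $\overline{G^0}$ contains the closure of the identity component of the unit group of $fSf$.

If $fSf$ were not a group, Proposition~\ref{prop:idem} would give an idempotent $f'\neq f$ in $fSf\cap\overline{G^0}$. Then $f'Sf'$ would be a closed submanifold of the connected manifold $fSf$ not containing $f$, and so would have smaller dimension. Hence $fSf$ is a group.

The submonoid $Z=\{s: fs=f\}$ is a submanifold near $f$, because $L_f\colon S\to fS$ is a submersion there. It contains elements of $G^0$ arbitrarily close to $f$. Indeed, if $a\in G^0$ is close to $f$, then Lemma~\ref{lem:open} gives $b\in G^0$ close to $1$ with $fa=fb$, and $ab^{-1}\in Z$.

Let $D$ be a small closed coordinate ball about $f$ in $Z$. The map $L_f$ is constant on $D$. So, for $g\in G^0\cap D$ sufficiently close to $f$, the map $L_g$ sends $D$ into itself and is a strict contraction. Both $g^j$ and $g^jf$ converge to its fixed point $e$. Passing to limits gives $e^2=e$ and $ef=e$, while $fe=f$ because $e\in Z$. By these identities, $s\mapsto fs$ is an isomorphism of monoids $eSe\to fSf$, with inverse $s\mapsto es$.
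\end{proof}

We fix such $g$ and $e$. Note that $ge=eg=e$. Put
\begin{equation}\label{eq:N}
V=\{s\in S: es=e\},\qquad N=\{s\in S: es=se=e\}.
\end{equation}

\begin{Lemma}\label{lem:N}
The set $N$ is a closed connected submanifold of $S$, and is a Lie monoid with zero $e$. Its group of units is $N^\times=N\cap G$, and
\[
T_eS=T_e(eS)+T_e(Se)+T_eN.
\]
\end{Lemma}

\begin{proof}
Suppose that $e\in Z\subset V$, that $gZ=Z$, and that $Z$ is a submanifold near $e$. For $z\in Z$ we have $g^jz\to ez=e$. So $Z$ is covered by the sets $g^{-j}D$, where $D$ is a small open ball about $e$ in $Z$. Each of them contains $e$. Thus $Z$ is a connected submanifold.

This applies to $V$, which is a submanifold near $e$ with tangent space $\ker d_eL_e$. Next, $R_e$ restricts to an idempotent self-map of $V$, whose fibre over $e$ is $N$. So $N$ is a submanifold near $e$ with tangent space $\ker d_eL_e\cap\ker d_eR_e$, and the observation applies to $N$ as well.

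The formula for $T_eS$ holds because $d_eL_e$ and $d_eR_e$ are commuting projections onto $T_e(eS)$ and $T_e(Se)$. The remaining assertions follow directly from \eqref{eq:N}.
\end{proof}

\section{Lie monoids with zero vs polynomial monoids}\label{s:zero}

\subsection{Finite functions of a contraction}\label{ss:finite}

Let $\phi$ be a diffeomorphism of a manifold $X$ with a fixed point $0$. Assume that $\phi^j(x)\to0$ for all $x$, and that the spectral radius of $d_0\phi$ is smaller than some $\theta<1$. In a chart at $0$ we then have $|\phi^j(x)|=O(\theta^j)$ for each $x$.

\begin{Definition}
A function $f\in C^\infty(X)$ is \emph{finite} if the functions $f\circ\phi^j$, $j\geq0$, span a finite-dimensional space. We write $\cF$ for the algebra of finite functions. The subspace $\cF_\rho$ consists of those $f$ for which all complex eigenvalues of $\phi^*$ on this span have modulus $\rho$.
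\end{Definition}

Since $\phi^*$ is injective, it is invertible on each finite-dimensional invariant space, and hence on $\cF$. Moreover, $\cF=\bigoplus_{\rho>0}\cF_\rho$ and $\cF_\rho\cF_\sigma\subset\cF_{\rho\sigma}$.

\begin{Lemma}\label{lem:finite}
Suppose that functions $y_i\in\cF_{\rho_i}$, $1\leq i\leq l$, form a coordinate system centred at $0$. Then $\rho_i<1$, the map $y\colon X\to\R^l$ is a diffeomorphism, and $\cF=\R[y_1,\dots,y_l]$. Each $\cF_\rho$ is spanned by the finitely many monomials $y^\alpha$ with $\prod\rho_i^{\alpha_i}=\rho$.
\end{Lemma}

\begin{proof}
Since $d_0y_i\neq0$, the number $\rho_i$ is the modulus of an eigenvalue of $d_0\phi$. So $\rho_i<1$.

We claim that a finite function that is flat at $0$ vanishes. Let $W$ be the span of its iterates, and let $\mathrm{ev}_x\in W^*$ be evaluation at $x$. As $\phi^*$ is invertible on $W$, there is $c>0$ with $|\mathrm{ev}_{\phi^j(x)}|\geq c^j|\mathrm{ev}_x|$. By flatness, the left side is $O(\theta^{jk})$ for every $k$. Thus $\mathrm{ev}_x=0$, proving the claim.

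Taking $k$-jets at $0$ commutes with $\phi^*$, and the monomials $y^\alpha$ with $|\alpha|\leq k$ give a basis of the $k$-jets. So the Taylor series of $f\in\cF_\rho$ involves only monomials with $\prod\rho_i^{\alpha_i}=\rho$. There are finitely many of them, and $f$ equals its Taylor series by the claim.

It follows that $y\circ\phi=\psi\circ y$ for a polynomial automorphism $\psi$ of $\R^l$. The $i$-th component of $\psi^j$ is the polynomial $(\phi^*)^jy_i$, which tends to zero in $\cF_{\rho_i}$. So $\psi^j(z)\to0$ for every $z\in\R^l$. Now $y$ is a diffeomorphism between neighbourhoods of the two fixed points, and $y=\psi^{-j}\circ y\circ\phi^j$ for all $j$. Hence $y$ is a global diffeomorphism.
\end{proof}

In particular, on a graded space the functions that are finite for $h_{1/2}$ are exactly the polynomials.

\begin{Lemma}\label{lem:coords}
Let $N$ be a Lie monoid with zero, and let $g$ be a unit with $g^j\to0$. Then $\phi=L_g$ satisfies the assumptions of this subsection, and there are functions $y_i$ as in Lemma~\ref{lem:finite}.
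\end{Lemma}

\begin{proof}
We have $\phi^j(x)=g^jx\to0$, and $(d_0\phi)^j=d_0L_{g^j}\to d_0L_0=0$. So the assumptions hold, and $|g^j|=|\phi^j(1)|=O(\theta^j)$.

Choose $c>0$ smaller than the moduli of all eigenvalues of $d_0\phi$, and $k\geq1$ with $\theta^{k+1}<c$. Let $A$ be the operator induced by $\phi^*$ on $k$-jets of functions vanishing at $0$. Let $W$ be its invariant subspace corresponding to the eigenvalues of modulus greater than $c$. Then $W$ maps onto $T_0^*N$, and $\|A^{-j}|_W\|=O(c^{-j})$.

Choose a linear map $\sigma\colon W\to C^\infty(N)$ assigning a representative to each jet. The values of $\tau=\phi^*\sigma A^{-1}-\sigma$ vanish to order $k+1$ at $0$. For any such function $u$, the function $(s,x)\mapsto u(sx)$ vanishes to order $k+1$ along $\{0\}\times N$. So all its $x$-derivatives are $O(|s|^{k+1})$, locally uniformly in $x$. Taking $s=g^j$, we see that the $j$-th term of
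\[
\sigma_\infty=\sigma+\sum_{j\geq0}(\phi^*)^j\tau A^{-j}=\lim_{j\to\infty}(\phi^*)^j\sigma A^{-j}
\]
is $O\big((\theta^{k+1}/c)^j\big)$ in every $C^r$ norm on every compact set.

Thus $\sigma_\infty$ takes values in $C^\infty(N)$, has the same $k$-jets as $\sigma$, and satisfies $\phi^*\sigma_\infty=\sigma_\infty A$. Choose $v_i\in W$, each belonging to eigenvalues of a single modulus, that project to a basis of $T_0^*N$. The functions $y_i=\sigma_\infty(v_i)$ have the required properties.
\end{proof}

\subsection{Automatic algebraicity}

\begin{Theorem}\label{thm:zero}
Let $N$ be a connected Lie monoid with zero.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] There is a diffeomorphism $y\colon N\to\R^l$ in which the multiplication is polynomial. There are also a smooth homomorphism $\lambda\colon(\R,\cdot)\to N$ and integers $w_i\geq1$ with
\[
\lambda(0)=0,\qquad y_i(\lambda(t)s)=t^{w_i}y_i(s).
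\]
\item[$(b)$] The algebra $\cO(N)=\R[y]$ consists exactly of the smooth functions whose left translates span a finite-dimensional space. Every smooth homomorphism between connected Lie monoids with zero is polynomial.
\item[$(c)$] The units of $N$ are the complement of the zero set of a non-zero polynomial. So they are dense and have finitely many components.
\end{enumerate}
\end{Theorem}

\begin{proof}
Apply Proposition~\ref{prop:contr} to $N$. The group $eNe$ contains $0$, so $e=0$. Lemmas~\ref{lem:coords} and~\ref{lem:finite}, with $\phi=L_g$, give global coordinates $y_i\in\cF_{\rho_i}$. Since $R_s$ commutes with $\phi$, the operator $R_s^*$ preserves every $\cF_\rho$.

$(a)$ For $f\in\cF_\rho$ and a basis $(f_i)$ of $\cF_\rho$, we can therefore write
\[
f(xs)=\sum_if_i(x)\,c_i(s).
\]
Evaluations at points span $\cF_\rho^*$, so the $c_i$ span the same space as the functions $s\mapsto f(xs)$, $x\in N$. This space is invariant under $\phi^*$, because $f(x\cdot gs)=f(xg\cdot s)$. Thus $c_i\in\cF=\R[y]$, and the multiplication is polynomial.

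Let $\Gamma\subset\R_{>0}$ be the multiplicative group generated by the $\rho_i$. It is free abelian of finite rank, and the homomorphism $-\log\colon\Gamma\to\R$ is positive on each $\rho_i$. Approximating it by a rational homomorphism and clearing denominators, we get $w\colon\Gamma\to\mathbb Z$ with $w_i:=w(\rho_i)\geq1$.

Define $h_t\colon N\to N$ by $y_i\circ h_t=t^{w_i}y_i$. Then $h_t^*$ acts on each non-zero $\cF_\rho$ as the scalar $t^{w(\rho)}$, so $h_t$ commutes with every $R_s$. Putting $\lambda(t)=h_t(1)$, we obtain $h_t(s)=\lambda(t)s$. Hence $\lambda$ is a smooth homomorphism with $\lambda(0)=0$.

$(b)$ A function whose left translates span a finite-dimensional space belongs to $\cF$. The converse follows from $(a)$. This property of a function is preserved under pullback by a smooth homomorphism.

$(c)$ Let $W=\sum_i\cF_{\rho_i}$. The polynomial $s\mapsto\det(R_s^*|_W)$ is non-zero on units. Conversely, suppose it is non-zero at $s$. Then $R_s^*$ is a surjective endomorphism of the Noetherian ring $\R[y]$, hence an automorphism, and $R_s$ is bijective. Choose $t$ with $ts=1$. Then $R_s(st)=R_s(1)$, so $st=1$ and $s$ is a unit. The complement of a real algebraic set has finitely many components \cite{Whitney}.
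\end{proof}

Given $y$ and $\lambda$ as in $(a)$, let $P_w\subset\cO(N)$ be the finite-dimensional space of functions satisfying $p(\lambda(t)n)=t^wp(n)$. The following formula will be used repeatedly.

\begin{Lemma}\label{lem:interp}
For each $w\geq0$ there are a basis $(p_i)$ of $P_w$ and elements $n_i$ of the identity component of $N^\times$ with the following property. Let $N$ act smoothly on the left on $F$, and grade $F$ by $h_t(x)=\lambda(t)x$. Then $N$ preserves the fibres of $h_0$, and every function $f$ of weight $w$ on an open union of fibres satisfies
\begin{equation}\label{eq:interp}
f(nx)=\sum_ip_i(n)\,f(n_ix).
\end{equation}
\end{Lemma}

\begin{proof}
A polynomial vanishing on a non-empty open set is zero. So we can choose the $n_i$ such that the evaluations at them form a basis of $P_w^*$. Let $(p_i)$ be the dual basis. The fibres are preserved because $0n=0$. For fixed $x$, the function $n\mapsto f(nx)$ is smooth and has weight $w$ on the graded space $N$. It therefore lies in $P_w$, which gives \eqref{eq:interp}.
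\end{proof}

\section{The structure of connected Lie monoids}\label{s:structure}

\subsection{The double graded bundle of a monoid}

\begin{Theorem}\label{thm:structure}
Let $S$ be a connected Lie monoid. There is a smooth homomorphism $\lambda\colon(\R,\cdot)\to S$ for which, with $e=\lambda(0)$, the following hold.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] The set $H=eSe$ is a connected Lie group. We have $eS=eG^0$ and $Se=G^0e$, and $G^0eG^0$ is the smallest ideal of $S$.
\item[$(b)$] The set $N=\{s:es=se=e\}$ is a closed submanifold containing $\lambda(\R)$. It is a polynomial monoid with zero $e$, as in Theorem~\ref{thm:zero}.
\item[$(c)$] The map $\mu\colon G^0\times N\times G^0\to S$, $\mu(a,n,b)=anb$, is a surjective submersion. The group $G$ is dense in $S$ and has finitely many components.
\item[$(d)$] Left and right multiplication by $\lambda(t)$ make $S$ a double graded bundle over $H$, with sides $eS$ and $Se$.
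\end{enumerate}
\end{Theorem}

\begin{proof}
Take $e$ from Proposition~\ref{prop:contr}. By Lemma~\ref{lem:N}, Theorem~\ref{thm:zero} applies to $N$. It provides $\lambda$ and proves $(b)$. Note that $\lambda(t)\in G^0$ for $t>0$.

$(a)$ We already know that $H$ is a connected Lie group. By Lemma~\ref{lem:open}, $eG^0$ is open in $eS$, so it contains a neighbourhood of $e$ in $H$. If $h=ea$ and $h'=ea'$ lie in $H$, then $hh'=ha'=eaa'$. As $H$ is connected, it follows that $H\subset eG^0$.

For $s\in eS$ we have $s\lambda(t)\to se\in H$ as $t\to0$. So $s\lambda(t)\in eG^0$ for some $t>0$, and $s\in eG^0$. Symmetrically, $Se=G^0e$. For any $s\in S$, the element $ese$ is invertible in $H$, so $e\in SsS$. Thus every ideal contains the ideal $SeS=(Se)(eS)=G^0eG^0$.

$(c)$ By Lemmas~\ref{lem:open} and~\ref{lem:N}, $\mu$ is a submersion at $(1,e,1)$. By equivariance, it is a submersion at all $(a,n,b)$ with $n$ near $e$. The identity
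\[
\mu(a,n,b)=\mu\big(a\lambda(t)^{-1},\lambda(t)n,b\big),
\]
with $t>0$ small, shows that it is a submersion everywhere. Its image is therefore open. It is also invariant under multiplication by $G^0$ on either side, and it contains $eG^0=eS$. Since $\lambda(t)s\to es$ for every $s$, the image is all of $S$.

The product $anb$ is a unit exactly when $n\in N^\times$. The assertions about $G$ now follow from Theorem~\ref{thm:zero}$(c)$.

$(d)$ The two actions of $(\R,\cdot)$ commute, so Theorem~\ref{thm:GR} applies.
\end{proof}

\begin{Example}
In Example~\ref{ex:heis} we can take $\lambda(t)=(0,t,0,0)$. Then $H$ is the circle and $N=(\R,\cdot)$. The coordinates $a$, $b$, $t$ have bi-weights $(0,1)$, $(1,0)$, $(1,1)$, so $S$ is a double vector bundle over the circle. The projection $S\to H$ is not a homomorphism.
\end{Example}

\begin{Corollary}
A connected Lie monoid is diffeomorphic to a vector bundle over a connected Lie group. A contractible one is diffeomorphic to a Euclidean space. In particular, no exotic $\R^4$ is a Lie monoid.
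\end{Corollary}

\begin{proof}
The action $s\mapsto\lambda(t)s\lambda(t)$ makes $S$ a graded bundle over $H$. Every graded bundle is isomorphic to a direct sum of vector bundles with weights \cite{BGG}. If $S$ is contractible, so is $H$. Then $H$ is diffeomorphic to a Euclidean space and the bundle is trivial.
\end{proof}

\subsection{Analyticity}

\begin{Theorem}\label{thm:analytic}
Every connected Lie monoid has a real analytic structure, compatible with its smooth structure, in which the multiplication is analytic.
\end{Theorem}

\begin{proof}
Grade $S$ by left multiplication with $\lambda(t)$. The fibre of $L_e\colon S\to eS$ over $e$ is the graded space $V$ of \eqref{eq:N}. The closed subgroup $G_e=\{a\in G^0:ea=e\}$ acts on $V$ by right multiplication, preserving the grading. It thus acts linearly on the finite-dimensional spaces of functions of given weight. Continuous representations of Lie groups are analytic, so the action on $V$ is analytic in graded coordinates.

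Since $eS=eG^0$, the map $V\times_{G_e}G^0\to S$, $[v,a]\mapsto va$, is a diffeomorphism. We use it to give $S$ an analytic structure. The right action of $G^0$ is then analytic. Analytic local sections of $G^0\to eS$ give an analytic atlas of graded coordinates.

\emph{The left action of $G^0$ is analytic.} Let $X_\xi$, $\xi\in T_1S$, be its generating vector fields, and let $f$ be one of the analytic graded coordinates over a neighbourhood of $e$. If $f$ has weight $w$, then
\[
(X_\xi f)(\lambda(t)s)=t^w\big(X_{\operatorname{Ad}_{\lambda(t)^{-1}}\xi}\,f\big)(s),\qquad t>0.
\]
So the restriction of $X_\xi f$ to $V$ is finite for $h_{1/2}$, and is a polynomial by Lemma~\ref{lem:finite}. Thus $X_\xi$ is analytic along $V$. It is invariant under the analytic right action of $G^0$, so it is analytic on $S$. An action of a connected Lie group generated by analytic vector fields is analytic.

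\emph{The multiplication is analytic.} Apply \eqref{eq:interp} to the left action of $N$ on $S$ and the analytic graded coordinates. As $n_i\in G^0$, it shows that $N\times S\to S$ is analytic. So
\[
(a,n,b,s)\longmapsto a(n(bs))=\mu(a,n,b)\,s
\]
is analytic. Taking $s=1$ shows that $\mu$ is analytic. Being a surjective submersion, $\mu$ has analytic local sections, and the result follows.
\end{proof}

\section{Actions of Lie monoids}\label{s:actions}

\subsection{Every action defines a graded bundle}

We keep the notation of Theorem~\ref{thm:structure}. We state the general results for left actions. Right actions are left actions of the opposite monoid.

\begin{Theorem}\label{thm:actions}
Let $S$ be a connected Lie monoid.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] For every smooth action of $S$ on $F$, the maps $h_t(x)=\lambda(t)x$ make $F$ a graded bundle over $M=eF$. The monoid $N$ preserves its fibres. In graded coordinates, $N\times F\to F$ is polynomial jointly in the coordinates of $N$ and of the fibre, with coefficients smooth on $M$.
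\item[$(b)$] A smooth action of $G$ on $F$ extends to a smooth action of $S$ if and only if its restriction to $N^\times$ extends to a smooth action of $N$. The extension is unique.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(a)$ By Theorem~\ref{thm:GR} and Lemma~\ref{lem:interp}, it remains to show that the functions $c_i(x)=f(n_ix)$ in \eqref{eq:interp} are polynomial in the fibre coordinates. We have
\[
c_i(h_tx)=\sum_jp_j(n_i\lambda(t))\,c_j(x).
\]
This is a polynomial in $t$. Since $h_th_u=h_{tu}$, its coefficient of $t^m$ is a smooth function of weight $m$. Setting $t=1$ expresses $c_i$ as a finite sum of such functions.

$(b)$ Necessity is clear, and uniqueness follows from the density of $G$. Suppose the action of $N$ exists. For a local section $s\mapsto(a(s),n(s),b(s))$ of $\mu$, put
\[
s\cdot x=a(s)\big(n(s)(b(s)x)\big).
\]
This is smooth. For $s\in G$ we have $n(s)\in N^\times$, so it agrees with the given action of $G$. By density, it is independent of the local section and satisfies the action identity.
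\end{proof}

\begin{Corollary}\label{cor:actions}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$(a)$] A smooth action of a connected Lie monoid either is by diffeomorphisms or makes the manifold a graded bundle of positive rank.
\item[$(b)$] Let $S$, $S'$ be connected Lie monoids. If there are isomorphisms $G\to G'$ and $N\to N'$ that agree on $N^\times$, then $S\simeq S'$.
\end{enumerate}
\end{Corollary}

\begin{proof}
$(a)$ If the rank is zero, $e$ acts as the identity. Then $s$ acts in the same way as $ese$, which lies in the group $H$.

$(b)$ The action of $G$ on $S'$ by left multiplication extends to $S$. Applying it to $1\in S'$ gives a smooth extension $S\to S'$ of $G\to G'$. We obtain a map $S'\to S$ in the same way. By density, these are mutually inverse homomorphisms.
\end{proof}

\begin{Remark}
Graded bundles of degree $k$ are equivalent to symmetric $k$-fold vector bundles \cite{BGR}. So polarisation applies to every smooth action of a connected Lie monoid. The manifold acted upon is the diagonal of a symmetric multiple vector bundle, on which the elements of $S$ commuting with $\lambda(\R)$ act by morphisms.
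\end{Remark}

\subsection{Integration of infinitesimal actions}

Let $N$ be a connected Lie monoid with zero, and fix $y$ and $\lambda$ as in Theorem~\ref{thm:zero}$(a)$. Let $\fn$ be the Lie algebra of $N^\times$, and put $\delta=\lambda'(1)\in\fn$.

An \emph{infinitesimal action} on $F$ is an anti-homomorphism $\xi\mapsto\xi_F$ from $\fn$ to the vector fields on $F$. It generates a local left action of $N^\times$. We regard the enveloping algebra $U(\fn)$ as the space of distributions supported at $1$. For $D=\xi_1\cdots\xi_r$ put $D_F=(\xi_r)_F\cdots(\xi_1)_F$. The local action then satisfies
\begin{equation}\label{eq:taylor}
\big\langle D,\ n\mapsto f(nx)\big\rangle=(D_Ff)(x).
\end{equation}
Let $I_w\subset U(\fn)$ be the annihilator of $P_w$. A polynomial is determined by its Taylor series at $1$, so $U(\fn)/I_w=P_w^*$.

\begin{Theorem}\label{thm:lie}
An infinitesimal action on $F$ comes from a smooth action of $N$ if and only if
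\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\delta_F$ is the weight vector field of a graded bundle structure on $F$, and
\item[$(ii)$] in some graded atlas, every coordinate $f$ of weight $w\geq0$ satisfies $D_Ff=0$ for all $D\in I_w$.
\end{enumerate}
The action of $N$ is then unique.
\end{Theorem}

\begin{proof}
For an action of $N$, the function $n\mapsto f(nx)$ lies in $P_w$ by Lemma~\ref{lem:interp}. With \eqref{eq:taylor}, this gives necessity and uniqueness.

Assume $(i)$ and $(ii)$. Choose a basis $(p_i)$ of $P_w$ and elements $D_i\in U(\fn)$ dual to it. Over a graded chart, define $\alpha(n,x)$ by requiring
\[
f(\alpha(n,x))=\sum_ip_i(n)\,\big((D_i)_Ff\big)(x)
\]
for each coordinate $f$ of weight $w$. Since $P_0=\R$, the map $\alpha$ preserves the fibres, and $(ii)$ shows that the fields $\xi_F$ are tangent to them. The map $\alpha$ is smooth and is polynomial in $n$. By $(ii)$ and \eqref{eq:taylor}, its Taylor series at $n=1$ is that of the local action. Changes of graded coordinates are polynomial on fibres, so these two properties show that $\alpha$ does not depend on the chart.

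By $(ii)$, the functions $D_Ff$, $D\in U(\fn)$, span a finite-dimensional space. This space is invariant under $\delta_F$, hence under its flow, and in particular under $h_{1/2}$. By Lemma~\ref{lem:finite}, these functions are polynomial on each fibre. Thus $\alpha$ is jointly polynomial on $N$ times each fibre.

For fixed $x$, both sides of
\[
\alpha(nn',x)=\alpha(n,\alpha(n',x))
\]
are therefore polynomial in $(n,n')$. They have the same Taylor series at $(1,1)$, because the local action satisfies this identity. So they are equal. Finally, $\alpha(1,x)=x$.
\end{proof}

Note that completeness is required only of $\delta_F$, and that $\pi_0(N^\times)$ and $\pi_1(N^\times)$ give no further obstruction. Together with Theorem~\ref{thm:actions}$(b)$, this describes the actions of any connected Lie monoid. They are the actions of $G$ whose restriction to $\fn$ satisfies $(i)$ and $(ii)$, and which agree with the resulting action of $N$ on one element from each of the finitely many components of $N^\times$.

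\subsection{The monoids of jets}

For $\cG_k$ take $\lambda(u)=ut$. Its Lie algebra has the basis $e_j=\partial/\partial a_{j+1}$ at the identity, $0\leq j<k$, with $e_0=\delta$. The corresponding left-invariant vector fields are $\sum_m m\,a_m\,\partial/\partial a_{m+j}$. Hence $[e_i,e_j]=(i-j)e_{i+j}$, where $e_m=0$ for $m\geq k$.

For a sequence $J=(j_1,\dots,j_r)$ with $1\leq j_i<k$, let $D_J\in U(\fn)$ be the derivative $\partial^r/\partial a_{j_1+1}\cdots\partial a_{j_r+1}$ at the identity. Differentiating the coefficients of the left-invariant fields gives the recursion
\[
D_\varnothing=1,\qquad D_{(J,j)}=D_J\,e_j-\sum_{i=1}^r(j_i+1)\,D_{(j_1,\dots,j_i+j,\dots,j_r)},
\]
in which terms with an index at least $k$ are omitted. For a right action, $\xi\mapsto\xi_F$ is a homomorphism, and we put $(\xi_1\cdots\xi_r)_F=(\xi_1)_F\cdots(\xi_r)_F$.

\begin{Corollary}\label{cor:jets}
An infinitesimal action of $\cG_k$ integrates to an action of the monoid if and only if $(e_0)_F$ is the weight vector field of a graded bundle and every graded coordinate $f$ of weight $w$ satisfies $(D_J)_Ff=0$ whenever
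\[
r>w\quad\text{for a left action},\qquad\qquad\sum_{i=1}^r(j_i+1)>w\quad\text{for a right action}.
\]
\end{Corollary}

\begin{proof}
For a left action, all $a_j$ have weight $1$ under left multiplication by $\lambda$. The germ $p(\varphi)=f(\varphi x)$ satisfies
\[
p(a)=a_1^w\,p(1,a_2/a_1,\dots,a_k/a_1).
\]
So its Taylor series lies in $P_w$ exactly when that of $p(1,\cdot)$ contains no monomial of degree greater than $w$.

For a right action, $a_j$ has weight $j$, and the germ $p(\varphi)=f(x\varphi)$ satisfies
\[
p(a)=a_1^w\,p(1,a_2/a_1^2,\dots,a_k/a_1^k).
\]
The same criterion holds with weighted degree in place of degree. Now apply Theorem~\ref{thm:lie}.
\end{proof}

\begin{Example}
For $k=2$ we have $D_J=e_1^r$. A left $\cG_2$-action is therefore the same as a graded bundle with a vector field $X$ of weight $1$ such that $X^{w+1}f=0$ for each coordinate $f$ of weight $w$. A right action is the same as a graded bundle with a vector field $X$ of weight $-1$ such that $X^{\lfloor w/2\rfloor+1}f=0$. This settles the problem left open in \cite{JR}.
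\end{Example}

\subsection{An equivariant splitting theorem}

Call a connected Lie monoid with zero \emph{reductive} if its finite-dimensional polynomial representations are completely reducible. Examples are the products of matrix algebras over $\R$, $\mathbb C$ and $\mathbb H$. For $(\R,\cdot)$, our last theorem is the Batchelor--Gaw\c edzki type splitting of graded bundles \cite{BGG}.

\begin{Theorem}\label{thm:split}
Let a reductive connected Lie monoid $N$ with zero act smoothly on $F$. Then $F$ is equivariantly diffeomorphic to a vector bundle over $M=0F$ with a fibrewise linear action of $N$.
\end{Theorem}

\begin{proof}
The monoid $N$ fixes $M$ pointwise, so it acts linearly on the bundle $E$ of vertical tangent vectors along $M$. Let $k$ be the degree of $F$. Let $C\subset\cO(N)$ be the finite-dimensional space spanned by the two-sided translates of $P_0+\dots+P_k$. Let $B$ be the quotient of the monoid algebra $\R[N]$ by the annihilator of $C$. It acts faithfully on $C$, so it is a finite-dimensional semisimple algebra.

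Let $\cA$ consist of the smooth functions $f$ vanishing on $M$ such that $n\mapsto f(nx)$ lies in $C$ for every $x$. This is a $C^\infty(M)$-module, with a commuting right action of $B$ by pullback. It contains all functions of weights $1,\dots,k$. So the vertical differential along $M$ is an equivariant surjection $\cA\to\Gamma(E^*)$, and a partition of unity gives a $C^\infty(M)$-linear section $\sigma$ of it.

A finite-dimensional semisimple real algebra has a separability idempotent. This is an element $\sum a_i\otimes b_i$ with $\sum a_ib_i=1$ and $\sum ba_i\otimes b_i=\sum a_i\otimes b_ib$ for all $b\in B$. Then
\[
\sigma'(v)=\sum_i\sigma(va_i)\,b_i
\]
is a section that is linear over both $C^\infty(M)$ and $B$. It defines an equivariant map $\Phi\colon F\to E$ over $M$, by $\langle v,\Phi(x)\rangle=\sigma'(v)(x)$. The vertical differential of $\Phi$ along $M$ is the identity. Since $\Phi$ commutes with $\lambda(1/2)$, which contracts the fibres of both bundles to $M$, it is a global diffeomorphism.
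\end{proof}

\end{document}
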